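\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\uz}{{\underline{z}}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The mirror of a toric fiber]{The matrix factorization mirror to a toric fiber: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localized mirror functor of Cho, Hong and Lau sends a torus fiber of a toric Fano manifold to a matrix factorization of the Hori--Vafa potential. We give a short proof of their theorem, which describes this factorization and shows that it is a split generator. The only holomorphic strips that need to be counted are those missing the toric divisor. The rest follows from a telescoping sum and one elementary lemma on the Koszul complex, which yields both the wedge-contraction form and split generation.
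\end{abstract}

\maketitle

\section{Introduction}

For a toric Fano manifold $X$, Kontsevich's homological mirror symmetry \cite{Kon} relates Lagrangian branes in $X$ to matrix factorizations \cite{Ei} of a Laurent polynomial $W$. A torus fiber with a flat connection should correspond to a factorization supported at one point of the mirror. Chan and Leung \cite{CL} worked this out for $\bP^2$ by an SYZ transform.

Cho, Hong and Lau \cite{CHL} realized the correspondence by a functor. It sends a brane to its Floer complex with a reference torus, whose holonomy $z$ is treated as a variable. Their main theorem describes the image of a toric fiber. The purpose of this paper is to give a simpler proof of that theorem.

Let $X$ be a toric Fano $n$-fold with moment polytope
$$\{u:\langle u,v_i\rangle\geq\lambda_i,\ i=1,\dots,m\}.$$
Order the primitive normals so that $v_1,\dots,v_n$ is an integral basis, and write $v_i=(v_{i,1},\dots,v_{i,n})$ in this basis. Take the fiber $L$ over any interior point $u$ as the reference torus. In the coordinates $z_j=e^{\langle u,v_j\rangle}t_j$, the Hori--Vafa potential $\sum_i e^{\lambda_i}t^{v_i}$ is
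$$W=\sum_{i=1}^m c_iz^{v_i}\in S:=\C[z_1^{\pm1},\dots,z_n^{\pm1}],\qquad c_i=e^{-(\langle u,v_i\rangle-\lambda_i)}.$$
(Complexifying the K\"ahler class multiplies the $c_i$ by phases, which affects nothing below.) Fix $\uz\in(\C^\times)^n$. Put $\alpha^i_j=0$ if $v_{i,j}=0$. Otherwise let $r_l=v_{i,l}/v_{i,j}$ and put
\begin{equation}\label{eq:alpha}
\alpha^i_j=\frac{P}{z_j}\sum_{p=0}^{|v_{i,j}|-1}\ \prod_{l=1}^n\Big(\frac{\uz_l}{z_l}\Big)^{N_l(p)},
\end{equation}
where
$$P=\begin{cases}z^{v_i}&\text{if }v_{i,j}>0,\\-\uz^{v_i}&\text{if }v_{i,j}<0,\end{cases}
\qquad
N_l(p)=\begin{cases}\lfloor pr_l\rfloor+1&\text{if }l>j\text{ and }r_l>0,\\ \lceil pr_l\rceil&\text{otherwise.}\end{cases}$$
In particular $\alpha^i_j=\delta_{ij}$ for $i\leq n$.

\begin{theorem}[{\cite[Theorem 1.2]{CHL}}]\label{thm:main}
Let $R(\uz)$ be the matrix factorization mirror to $(L,\nabla_\uz)$.
\begin{enumerate}
\item $R(\uz)$ has the form $(\bigwedge^*S^n,d)$, where $d=d_1+d_{-1}+d_{-3}+\cdots$ with $d_k$ of degree $k$, and $d^2=W-W(\uz)$.
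\item $R_0(\uz):=(\bigwedge^*S^n,d_1+d_{-1})$ is also a matrix factorization of $W-W(\uz)$.
\item Its differential is
$$d_1+d_{-1}=\sum_{j=1}^n(z_j-\uz_j)\,e_j\wedge{}+\sum_{j=1}^nc_j\,\iota_{e_j}+\sum_{i=n+1}^mc_i\sum_{j=1}^n\alpha^i_j\,\iota_{e_j}.$$
\item Each of $R(\uz)$ and $R_0(\uz)$ split generates $D\MF(W-W(\uz))$. This category is zero unless $\uz$ is a critical point of $W$.
\end{enumerate}
Moreover $R(\uz)\cong R_0(\uz)$ over $S$, for every $n$.
\end{theorem}

The last assertion is proved in \cite{CHL} for $n\leq4$. Three points about the statement should be made precise.

First, $R(\uz)$ is defined up to homotopy equivalence, so (1)--(3) are statements about a suitable representative. We prove them for a Floer complex in a suitable basis. As a supplement, Section \ref{sec:pearl} shows that they also hold, with no change of basis, for the pearl complex used in \cite{CHL}.

Second, as in \cite[\S9.1]{CHL}, the category in (4) is formed over $\widehat S=\C[[z_1-\uz_1,\dots,z_n-\uz_n]]$. We also prove (4) over $S$ when no other critical point has the value $W(\uz)$. That condition is necessary (Remark \ref{rem:global}).

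Third, \eqref{eq:alpha} corrects a sign and a rounding in the formula printed in \cite[\S8.3]{CHL}. Appendix \ref{app} shows that (2) fails without these corrections.

The proof in \cite{CHL} enumerates pearl trajectories of Maslov index two, tracks their holonomies case by case, and computes their orientations. It then combines a spectral sequence from \cite{PV} with Dyckerhoff's generation theorem \cite{Dyc}. Our proof needs none of these steps. The strips that miss the toric divisor are products of strips in $\C^\times$, so they give the Koszul differential. By Lemma \ref{lem:rigid}, this leading term determines the factorization. Hence it suffices to check that the operator in (3) has the right square, and this is a telescoping sum. The same lemma, applied to the tensor product of the Koszul complex with an arbitrary factorization, gives (4).

Besides \cite{CHL}, the closest earlier work is that of Smith \cite{Sm}. He identifies the Floer algebra of a monotone torus with the endomorphism algebra of a Koszul factorization, using spectral sequences to reduce to leading terms. The principle that the leading term suffices, which is the case $V=\C$ of Lemma \ref{lem:rigid}, should be credited to that work. The induction we use to prove it is the uniqueness counterpart of the construction of higher homotopies by Shamash and Eisenbud \cite{Sh,Ei}. Splitting the Floer differential by Maslov index goes back to Oh \cite{Oh2}, and reading the index off an anticanonical divisor is as in \cite{CO,Au}. The telescoping sum is an instance of the fundamental formula of Fox calculus \cite{Fox}.

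Generation by the residue field is a theorem of Schoutens \cite{Sch}; see also \cite{Dyc}. The device of splitting an object off its tensor product with a Koszul complex appears in \cite[Appendix A]{KMV} and \cite[\S4]{BFK}. Here Lemma \ref{lem:rigid} replaces the passage to singularity categories in those arguments.

\section{Floer potential and mirror matrix factorization}\label{sec:floer}

In this section we recall the definition of $R(\uz)$ and the standard facts on which it rests. Give $L$ its standard spin structure, and let $D=D_1+\dots+D_m$ be the toric divisor. By Cho--Oh \cite{CO}, $H_2(X,L;\Z)$ has a basis $\beta_1,\dots,\beta_m$ with
\begin{equation}\label{eq:basic}
\beta_i\cdot D_j=\delta_{ij},\quad \partial\beta_i=v_i,\quad \mu(\beta_i)=2,\quad \omega(\beta_i)=2\pi(\langle u,v_i\rangle-\lambda_i).
\end{equation}
For the toric complex structure, the holomorphic discs of Maslov index two are regular and lie in the classes $\beta_i$. Each class has one disc through each point of $L$. Weighting area $A$ by $e^{-A/2\pi}$, the Floer potential of $(L,\nabla_z)$ is therefore $W$.

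Move $L$ by a Hamiltonian isotopy to a transverse copy $L'$, carrying along the spin structure and $\nabla_\uz$. By definition, $R(\uz)$ is the free $S$-module on $L\cap L'$. Its differential $d$ counts pseudo-holomorphic strips of index one, weighted by sign, by area, and by the parallel transports of $\nabla_z$ and $\nabla_\uz$ along the two edges.

Suppose that non-constant spheres have positive Chern number, that non-constant discs have positive Maslov index, and that discs of Maslov index two are regular. Then Floer theory \cite{Oh1,Cho,FOOO} gives, with the sign normalized as in \cite{CHL},
\begin{equation}\label{eq:floer}
d^2=w:=W-W(\uz),
\end{equation}
and continuation maps show that the homotopy class of $R(\uz)$ is independent of the choices.

We only use isotopies supported away from $D$, and compatible almost complex structures that are standard near $D$. For all of these the two positivity conditions hold. Indeed, a non-constant disc or sphere not contained in $D$ has class $\sum k_i\beta_i$ with all $k_i\geq0$ by positivity of intersections, and some $k_i>0$ because its area is positive. A sphere in $D$ has positive Chern number because $X$ is Fano.

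\section{Matrix factorizations with Koszul leading term}

Let $\cO$ be $S$ or $\widehat S$. Put $x_j=z_j-\uz_j$ and $\fm=(x_1,\dots,x_n)$, and consider the Koszul complex
$$K={\textstyle\bigwedge^*}\cO^n,\qquad \kappa=\sum_jx_j\,e_j\wedge{}.$$
Since $x_1,\dots,x_n$ is a regular sequence, $K$ is exact in degrees less than $n$, and $\kappa(K^{n-1})=\fm K^n$.

Let $V$ be a finite-dimensional $\Z/2$-graded vector space. On $K\otimes_\C V$, \emph{degree} means exterior degree and \emph{parity} means total parity. The component of degree $k$ of an operator $d$ is written $d_k$.

\begin{lemma}\label{lem:rigid}
Let $d,d'$ be odd $\cO$-linear operators on $K\otimes V$, each of the form $\kappa+(\text{terms of degree}\leq0)$. Suppose that $d^2=d'^2=w$ and $d_0\equiv d'_0 \pmod{\fm}$. Then $gdg^{-1}=d'$ for an even automorphism $g=1+(\text{terms of negative degree})$.
\end{lemma}

\begin{proof}
Suppose $d\neq d'$, and let $h$ be the top component of $d-d'$, of degree $k\leq0$. The part of degree $k+1$ of $d(d-d')+(d-d')d'=0$ reads $\kappa h+h\kappa=0$.

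We construct an even operator $\sigma$ of degree $k-1$ with $\kappa\sigma=h+\sigma\kappa$, defining it on $K^p\otimes V$ for $p=n,n-1,\dots,0$ in turn. Let $b$ be a homogeneous basis vector of degree $p$. The element $c=hb+\sigma\kappa b$ is already defined, and
$$\kappa c=-h\kappa b+(h+\sigma\kappa)\kappa b=0.$$
Either $c$ has degree less than $n$, or $p=n$, $k=0$ and $c=hb\in\fm K^n\otimes V$. In both cases $c$ lies in the image of $\kappa$. Let $\sigma b$ be a preimage of degree $p+k-1$ and of the same parity as $b$.

As $\sigma$ lowers degree, $1+\sigma$ is invertible, and
$$(1+\sigma)d(1+\sigma)^{-1}=d+(\sigma d-d\sigma)(1+\sigma)^{-1}=d-h+(\text{degree}<k).$$
This operator still squares to $w$, and it agrees with $d'$ in degrees $\geq k$. After at most $n+1$ such steps we reach $d'$.
\end{proof}

\section{Toric Fano manifolds}

In this section we prove (1)--(3) of Theorem \ref{thm:main}, working over $\cO=S$. We first find the leading term of the Floer differential, and then write down a factorization with the same leading term.

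\subsection{The leading term}

\begin{prop}\label{prop:leading}
For suitable choices in Section \ref{sec:floer}, $R(\uz)=(K,d)$ with $d=\kappa+d_{-1}+d_{-3}+\cdots$.
\end{prop}

\begin{proof}
\emph{The choices.} Use the basis $v_1,\dots,v_n$ to identify $X\setminus D$ with $(\C^\times)^n$. Scale the coordinates $e^{\rho_j+\sqrt{-1}\theta_j}$ so that $L=\{\rho=0\}$. Then $\omega=\sum_j\mathrm{d}(\partial_jF)\wedge\mathrm{d}\theta_j$ for a function $F(\rho)$ with positive definite Hessian, normalized so that $F$ and its gradient vanish at $0$.

Choose $\eta>0$ with $F>2\eta$ on $|\rho|=1$, and put $G=\eta(1+|\rho|^2)$. On the unit ball, replace $F$ by the smoothed maximum $\frac12(F+G+\chi(F-G))$, where $\chi$ is smooth, convex, and equal to the absolute value outside a small interval. The new function has positive definite Hessian, equals $F$ near $|\rho|=1$, and equals $G$ near $0$. By Moser's argument, the two K\"ahler forms are related by a diffeomorphism fixing $L$ and a neighborhood of $D$. So this change amounts to a choice of toric complex structure $J$ for the original form, and we may assume that
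$$\omega=2\eta\sum_j\mathrm{d}\rho_j\wedge\mathrm{d}\theta_j$$
on a small neighborhood $U$ of $L$. For small $\epsilon>0$, take
$$L'=\{\rho_j=\epsilon\sin\theta_j,\ j=1,\dots,n\}\subset U.$$
This is the graph of an exact one-form, so it is Hamiltonian isotopic to $L$ within $U$. Its discs of Maslov index two are regular, since $L'$ is close to $L$.

\emph{Strips missing $D$.} In one factor $\C^\times$, the curves $\rho=0$ and $\rho=\epsilon\sin\theta$ meet in two points and bound two lunes of equal area $A$. Lift a holomorphic strip between these curves to the universal cover. The winding number of its boundary is alternately $1$ and $-1$ on the lunes between its ends, and zero elsewhere. By the argument principle it is never negative. So the strip is either constant or a Riemann map onto one lune. These strips are regular, of index $0$ and $1$ respectively.

Both lunes run from the same intersection point to the other; label these points $0$ and $1$. The holonomy weights of the lunes are in the ratio $z_j:\uz_j$. Their signs are opposite, because the complex computes $H^*(S^1)$ when $z_j=\uz_j$. After a generator is rescaled by a unit, the complex of the $j$-th factor is therefore $S\xrightarrow{x_j}S$.

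For $I\subset\{1,\dots,n\}$, let $e_I\in L\cap L'$ be the point with label $1$ exactly in the factors $j\in I$. A $J$-holomorphic strip missing $D$ is an $n$-tuple of strips in $\C^\times$. Hence such strips are regular and lie in $U$. Their count is the tensor product of the $n$ complexes above, which is $(K,\kappa)$ for suitable signs of the generators $e_I$.

\emph{The other strips.} Let $f$ be any strip from $e_I$ to $e_{I'}$, and let $k_i=f\cdot D_i$. Let $f_0$ be a smooth strip with the same ends whose components are constants, lunes or reversed lunes. Then $f-f_0$ is an annulus with one boundary circle on $L$ and one on $L'$. Moving $L'$ back to $L$ preserves its Maslov index, its area and its intersection numbers with the $D_i$, and turns it into the class $\sum k_i\beta_i$. By \eqref{eq:basic},
$$\operatorname{ind}f=|I'|-|I|+2\sum_ik_i,\qquad \omega(f)=(|I'|-|I|)A+\sum_ik_i\,\omega(\beta_i).$$
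If $f$ is pseudo-holomorphic, then all $k_i\geq0$, and they all vanish only if $f$ misses $D$. So strips of index one have bounded area, and those meeting $D$ contribute only to $d_{-1},d_{-3},\dots$.

\emph{Transversality.} Perturb $J$ slightly to a generic path of almost complex structures, keeping it fixed at both ends of the path, on $U$, and near $D$. A strip meeting $D$ crosses the region of perturbation, so all such strips become regular \cite{FHS}. No new strip missing $D$ appears. Indeed, as the perturbation tends to zero, a Gromov limit of such strips has intersection number zero with $D$. It thus has no bubbles and consists of product strips. So the strips eventually lie in $U$, where $J$ is unchanged.
\end{proof}

\subsection{The wedge-contraction form}\label{sec:wc}

\begin{lemma}\label{lem:telescope}
For every $i$ we have $\sum_jx_j\alpha^i_j=z^{v_i}-\uz^{v_i}$.
\end{lemma}

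\begin{proof}
Choose $a\in\R^n$ with $1\gg a_1\gg\dots\gg a_n>0$. Taking integer parts coordinatewise, consider the step function
$$M(\tau)=z^{\lfloor a+\tau v_i\rfloor}\,\uz^{\,v_i-\lfloor a+\tau v_i\rfloor},\qquad 0\leq\tau\leq1.$$
It goes from $\uz^{v_i}$ to $z^{v_i}$, and it jumps at the points of the sets
$$T_j=\{\tau\in(0,1):a_j+\tau v_{i,j}\in\Z\}.$$
These sets are disjoint: a point of $T_j\cap T_l$ with $j\neq l$ would make the small nonzero number $v_{i,l}a_j-v_{i,j}a_l$ an integer. The values of $M$ on the two sides of $\tau\in T_j$ are $M(\tau)$ and $M(\tau)\uz_j/z_j$, so the jump there is
\begin{equation}\label{eq:jump}
\Delta(\tau)=\sgn(v_{i,j})\,x_jz_j^{-1}M(\tau).
\end{equation}
The jumps add up to $z^{v_i}-\uz^{v_i}$. It remains to see that
\begin{equation}\label{eq:alphaM}
\alpha^i_j=\sgn(v_{i,j})\,z_j^{-1}\sum_{\tau\in T_j}M(\tau).
\end{equation}

Both sides vanish if $v_{i,j}=0$. Otherwise, the small number $a_jr_l-a_l$ is positive exactly when $l>j$ and $r_l>0$, so $N_l(p)=\lceil(p+a_j)r_l-a_l\rceil$. Let $0\leq p<|v_{i,j}|$. If $v_{i,j}>0$, the points of $T_j$ are $\tau=1-(p+a_j)/v_{i,j}$, and there $\lfloor a+\tau v_i\rfloor=v_i-N(p)$. If $v_{i,j}<0$, they are $\tau=-(p+a_j)/v_{i,j}$, and there $\lfloor a+\tau v_i\rfloor=-N(p)$. In both cases \eqref{eq:alphaM} is \eqref{eq:alpha}.
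\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for (4)]
The operator in (3) is $d'=\kappa+\sum_jw_j\iota_{e_j}$ with $w_j=\sum_{i=1}^mc_i\alpha^i_j$. By Lemma \ref{lem:telescope},
$$d'^2=\sum_jx_jw_j=w.$$
Let $d$ be the Floer differential of Proposition \ref{prop:leading}. By \eqref{eq:floer} and Lemma \ref{lem:rigid} with $V=\C$, we have $gdg^{-1}=d'$. So in the basis $g^{-1}e_I$, the Floer differential is exactly $d'$. This gives (1), (2), (3) and $R(\uz)\cong R_0(\uz)$.
\end{proof}

For example, for $\bP^n$ we have $v_{n+1}=(-1,\dots,-1)$, and \eqref{eq:alpha} gives $\alpha^{n+1}_j=-(\uz_1\cdots\uz_j\,z_j\cdots z_n)^{-1}$, in agreement with \cite{CHL}.

\section{Applications}

We now apply Lemma \ref{lem:rigid} a second time to prove (4). After that we compare our formula with the pearl complex.

\subsection{Split generation}

The first step is the usual non-degeneracy argument for Newton polytopes; compare \cite{Kou}.

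\begin{lemma}\label{lem:finite}
$W$ has finitely many critical points.
\end{lemma}

\begin{proof}
The critical set $\{\sum_ic_iz^{v_i}v_i=0\}$ is an affine variety, so it suffices to show that it is compact. Otherwise there is a sequence of critical points along which $\log|z|\in\R^n$ tends to infinity with a limiting direction $\xi$, and each $z^{v_i}/\max_k|z^{v_k}|$ has a limit $b_i$. The $b_i$ are not all zero, and $\sum_ic_ib_iv_i=0$.

Now $b_i=0$ unless $v_i$ lies on the face of $\operatorname{conv}(v_1,\dots,v_m)$ on which $\xi$ is maximal. Since $X$ is smooth and Fano, the $v_i$ on that face generate a cone of the fan and are linearly independent. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Let $\cO=\widehat S$, or let $\cO=S$ if no other critical point has the value $W(\uz)$. Let $E=(\cO\otimes V,\delta)$ be any matrix factorization of $w$. The identity $\delta^2=w$ and its derivatives $\delta(\partial_j\delta)+(\partial_j\delta)\delta=\partial_jw$ show that the ideal $(w,\partial_1w,\dots,\partial_nw)$ acts null-homotopically on $E$. If $\uz$ is not critical, this is the unit ideal, and the category is zero. In any case, by Lemma \ref{lem:finite} and the Nullstellensatz, the ideal contains $x_1^q,\dots,x_n^q$ for some $q\geq1$.

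Put $\bar\delta=\delta(\uz)$. Since $w(\uz)=0$, the pair $\bar E=(V,\bar\delta)$ is a complex of vector spaces. Write $R(\uz)=(K,d)$. The two operators
$$\kappa+(-1)^{\deg}\delta\qquad\text{and}\qquad d+(-1)^{\deg}\bar\delta$$
on $K\otimes V$ square to $w$, and their parts of degree zero agree modulo $\fm$. Lemma \ref{lem:rigid} gives
$$K\otimes_\cO E\;\cong\;R(\uz)\otimes_\C\bar E.$$
Since $\bar E$ is homotopy equivalent to its cohomology, $K\otimes E$ is homotopy equivalent to a finite sum of shifts of $R(\uz)$.

For $y\in\cO$ write $K(y)=(\cO\xrightarrow{y}\cO)$, so that $K=K(x_1)\otimes\dots\otimes K(x_n)$. Up to shift, tensoring with $K(y)$ takes the cone of multiplication by $y$. By the octahedral axiom, the cone of $yy'$ is an extension of the cones of $y$ and $y'$. Hence
$$K(x_1^q)\otimes\dots\otimes K(x_n^q)\otimes E$$
lies in the triangulated subcategory generated by $K\otimes E$, and so in the one generated by $R(\uz)$. Each $x_j^q$ is null-homotopic on every factorization of $w$, so this iterated cone splits and contains $E$ as a summand. Thus $R(\uz)\cong R_0(\uz)$ is a split generator.
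\end{proof}

\begin{remark}\label{rem:global}
Suppose $\uz'\neq\uz$ is a critical point with $W(\uz')=W(\uz)$. This happens for the points $(1,-1)$ and $(-1,1)$ and the central fiber of monotone $\bP^1\times\bP^1$. Each $x_j$ is null-homotopic on $R_0(\uz)$, with homotopy $\iota_{e_j}$. So $R_0(\uz)$, and every object it split generates over $S$, becomes acyclic at $z=\uz'$. But the differential of $R_0(\uz')$ vanishes at $\uz'$. Hence (4) fails over $S$ in this case.
\end{remark}

\subsection{Comparison with the pearl complex}\label{sec:pearl}

The proof of Theorem \ref{thm:main} is complete. We add that \eqref{eq:alphaM} is also the actual count in the pearl complex \cite{BC} which represents $R(\uz)$ in \cite[\S8.2]{CHL}.

That complex is set up as follows. Write $L=\R^n/\Z^n$, and take a product gradient flow whose $j$-th factor flows from $0$ to $a_j$, with $a$ as in Section \ref{sec:wc}. The critical point $e_I$ lifts to the point $a_I$ with coordinates $a_j$ for $j\in I$ and $0$ for $j\notin I$.

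Let $\mathbf 1_I$ be the indicator vector of $I$, and consider a trajectory with boundary class $v$. One of its edges lifts to a path from $a_I$ to $a_{I'}+b$ with $b\in\Z^n$, and the other continues from there to $a_I+v$. In the gauge of \cite{CHL}, these edges have weights $z^{b+\mathbf 1_{I'}-\mathbf 1_I}$ and $\uz^{\,v-b}$. In particular the Morse differential is $\kappa$.

Write $d_{-1}=\sum_ic_ih_i$, where $h_i$ counts trajectories with one disc, of class $\beta_i$. Floer's identity \eqref{eq:floer} holds class by class, so
\begin{equation}\label{eq:class}
\kappa h_i+h_i\kappa=z^{v_i}-\uz^{v_i}.
\end{equation}

\begin{prop}
In the pearl complex, $h_i=\sum_j\alpha^i_j\,\iota_{e_j}$.
\end{prop}

\begin{proof}
A trajectory flows from $a_I$ to a point $y$, follows the boundary of the disc to $y+\tau v_i$ with $0<\tau<1$, and flows on to $a_{I'}+b$, where $|I'|=|I|-1$. The conditions for this are
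\begin{align*}
y_l&=a_l\quad(l\in I),& a_l-1&<y_l<a_l\quad(l\notin I),\\
y_l+\tau v_{i,l}&=b_l\quad(l\notin I'),& b_l&<y_l+\tau v_{i,l}<b_l+1\quad(l\in I').
\end{align*}
They force $\tau\in T_j$ for every $j\in I\setminus I'$. As the $T_j$ are disjoint, $I'=I\setminus\{j\}$ for a single $j$. Conversely, each $\tau\in T_j$ gives exactly one solution, and it has $b=\lfloor a+\tau v_i\rfloor$. The solution is transverse because $v_{i,j}\neq0$. Therefore
$$h_ie_I=\sum_{j\in I}\sum_{\tau\in T_j}s(I,\tau)\,z_j^{-1}M(\tau)\,\iota_{e_j}e_I$$
for some signs $s(I,\tau)$.

Apply \eqref{eq:class} to $e_I$ and take the coefficient of $e_I$. By \eqref{eq:jump},
$$\sum_j\sum_{\tau\in T_j}s(I\cup\{j\},\tau)\,\sgn(v_{i,j})\,\Delta(\tau)=\sum_j\sum_{\tau\in T_j}\Delta(\tau).$$
Each coordinate of $\lfloor a+\tau v_i\rfloor$ is monotone in $\tau$, so the successive values of $M$ are nonzero multiples of distinct monomials. Their differences $\Delta(\tau)$ are thus linearly independent over $\C$. Hence $s(I,\tau)=\sgn(v_{i,j})$ for $j\in I$ and $\tau\in T_j$, and \eqref{eq:alphaM} finishes the proof.
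\end{proof}

So the pearl differential satisfies (1) and (3) as it stands, and (2) follows from Lemma \ref{lem:telescope}. Lemma \ref{lem:rigid} conjugates away its terms $d_{-3},d_{-5},\dots$, which gives (4).

\appendix
\section{The closed formula}\label{app}

After common factors are cancelled, the expression for $\alpha^i_j$ printed in \cite[\S8.3]{CHL} becomes \eqref{eq:alpha}, with two differences.

First, the minus sign in $P$ for $v_{i,j}<0$ is absent, although it is present in the formula given there for $\bP^n$. For $\bP^1$, dropping it gives $x_1\alpha^2_1=\uz^{-1}-z^{-1}$ in place of $z^{-1}-\uz^{-1}$.

Second, for $l<j$, $r_l>0$ and $p\geq1$, the printed exponent is $\lfloor pr_l\rfloor+1$ in place of $\lceil pr_l\rceil$. The two differ only when $pr_l$ is an integer, which requires $\gcd(v_{i,j},v_{i,l})>1$. This occurs for the Fano $\bP^2$-bundle over $\bP^4$ whose rays are the standard basis of $\Z^6$ together with
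$$v_7=(0,0,0,0,-1,-1),\qquad v_8=(-1,-1,-1,-1,2,2).$$
Once the signs are restored, exactly one monomial differs from \eqref{eq:alpha}, namely the term $p=1$ of $\alpha^8_6$. By Lemma \ref{lem:telescope}, the printed operator then does not square to $W-W(\uz)$.

\begin{thebibliography}{FOOO}

\bibitem[Au]{Au} D. Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. 1 (2007), 51--91.

\bibitem[BFK]{BFK} M. Ballard, D. Favero and L. Katzarkov, \emph{Orlov spectra: bounds and gaps}, Invent. Math. 189 (2012), 359--430.

\bibitem[BC]{BC} P. Biran and O. Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.

\bibitem[CL]{CL} K. Chan and N. C. Leung, \emph{Matrix factorizations from SYZ transformations}, arXiv:1006.3832.

\bibitem[Cho]{Cho} C.-H. Cho, \emph{Non-displaceable Lagrangian submanifolds and Floer cohomology with non-unitary line bundle}, J. Geom. Phys. 58 (2008), 1465--1476.

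\bibitem[CHL]{CHL} C.-H. Cho, H. Hong and S.-C. Lau, \emph{Localized mirror functor constructed from a Lagrangian torus}, J. Geom. Phys. 136 (2019), 284--320. Numbering and formulas are quoted from arXiv:1406.4597.

\bibitem[CO]{CO} C.-H. Cho and Y.-G. Oh, \emph{Floer cohomology and disc instantons of Lagrangian torus fibers in Fano toric manifolds}, Asian J. Math. 10 (2006), 773--814.

\bibitem[Dy]{Dyc} T. Dyckerhoff, \emph{Compact generators in categories of matrix factorizations}, Duke Math. J. 159 (2011), 223--274.

\bibitem[Ei]{Ei} D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem[FHS]{FHS} A. Floer, H. Hofer and D. Salamon, \emph{Transversality in elliptic Morse theory for the symplectic action}, Duke Math. J. 80 (1995), 251--292.

\bibitem[Fox]{Fox} R. H. Fox, \emph{Free differential calculus. I}, Ann. of Math. 57 (1953), 547--560.

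\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem[KMV]{KMV} B. Keller, D. Murfet and M. Van den Bergh, \emph{On two examples by Iyama and Yoshino}, Compos. Math. 147 (2011), 591--612.

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Homological algebra of mirror symmetry}, Proc. ICM (Z\"urich, 1994), Birkh\"auser, 1995, 120--139.

\bibitem[Kou]{Kou} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem[Oh1]{Oh1} Y.-G. Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. 46 (1993), 949--993; addendum, 48 (1995), 1299--1302.

\bibitem[Oh2]{Oh2} Y.-G. Oh, \emph{Floer cohomology, spectral sequences, and the Maslov class of Lagrangian embeddings}, Int. Math. Res. Not. (1996), 305--346.

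\bibitem[PV]{PV} A. Polishchuk and A. Vaintrob, \emph{Chern characters and Hirzebruch--Riemann--Roch formula for matrix factorizations}, Duke Math. J. 161 (2012), 1863--1926.

\bibitem[Sch]{Sch} H. Schoutens, \emph{Projective dimension and the singular locus}, Comm. Algebra 31 (2003), 217--239.

\bibitem[Sh]{Sh} J. Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra 12 (1969), 453--470.

\bibitem[Sm]{Sm} J. Smith, \emph{Superfiltered $A_\infty$-deformations of the exterior algebra, and local mirror symmetry}, J. London Math. Soc. (2021); arXiv:1910.01096.

\end{thebibliography}

\end{document}
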